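\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{Question}{Question}

\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Mat}{Mat}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title[Grothendieck rigidity of ascending HNN extensions]
{A short proof of Grothendieck rigidity for ascending HNN extensions of free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jaikin-Zapirain and Lubotzky proved that the mapping torus of an injective endomorphism of a free group of finite rank is right Grothendieck rigid. We give a short elementary proof of this theorem and of the separation theorem on which it rests. Only textbook facts are quoted. In particular, the residual finiteness of these groups, due to Borisov and Sapir, is reproved and not assumed.
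\end{abstract}

\maketitle

\section{Introduction}

Let $\Lambda$ be a finitely generated subgroup of a finitely generated residually finite group $\Gamma$. The inclusion $\Lambda\hookrightarrow\Gamma$ is called a {\bf Grothendieck pair} if it becomes an isomorphism after profinite completion. The group $\Gamma$ is {\bf right Grothendieck rigid} if this happens only for $\Lambda=\Gamma$.

Grothendieck \cite{Gr70} asked whether $\Lambda=\Gamma$ must hold when both groups are finitely presented. Platonov and Tavgen' \cite{PT86} found a pair of finitely generated groups with $\Lambda\ne\Gamma$, and Bridson and Grunewald \cite{BG04} found a finitely presented one. In \cite{JL24}, after an account of Grothendieck's own results, Jaikin-Zapirain and Lubotzky established rigidity for the following class of groups.

Throughout, $F$ is a free group of finite rank and $\alpha$ is an injective endomorphism of $F$. We regard $F$ as a subgroup of the {\bf ascending HNN extension}
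$$M_\alpha=\langle F,t\mid t^{-1}ft=\alpha(f),\ f\in F\rangle .$$

\begin{teo}[{\cite[Theorem 5.2]{JL24}}]\label{rigid}
The group $M_\alpha$ is right Grothendieck rigid.
\end{teo}

The statement includes the residual finiteness of $M_\alpha$, which is a theorem of Borisov and Sapir \cite{BS05}. For the analogue with $\Z^n$ in place of $F$, see \cite{Wa26}.

Theorem \ref{rigid} is deduced from a separation theorem. Call a subgroup $H\le F$ {\bf invariant} if $\alpha(H)\le H$, and write $\overline H$ for its closure in the profinite topology of $M_\alpha$. Thus $w\in\overline H$ means that $\theta(w)\in\theta(H)$ for every homomorphism $\theta$ from $M_\alpha$ to a finite group.

\begin{teo}[{\cite[Theorem 5.1]{JL24}}]\label{separation}
For every finitely generated invariant subgroup $H$ of $F$,
$$F\cap\overline H=\{w\in F:\ \alpha^n(w)\in H\text{ for some }n\in\N\}.$$
\end{teo}

In \cite{JL24}, the proof of Theorem \ref{separation} starts from a description of $\widehat{M_\alpha}$. It then applies the Borisov--Sapir theorem on the density of quasi-fixed points to a variety of tuples of $4\times4$ matrices, and it needs Tomanov's theorem on generalized identities \cite{To84}. The passage to Theorem \ref{rigid} uses the Feighn--Handel presentations of subgroups of $M_\alpha$ \cite{FH99}, L\"uck approximation \cite{Lu94}, and the inequality between the deficiency and the first $L^2$-Betti number.

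We prove both theorems without quoting any of these results. Three observations take their place.
\begin{enumerate}
\item The periodic points of Borisov and Sapir can be obtained from the fact that a nilpotent element of an $N$-dimensional algebra has zero $N$th power (Proposition \ref{periodic}).
\item Doubling along $H$ reduces the separation of an element from $H$ to the separation of an element from $1$.
\item If $H$ is invariant and $\langle t,H\rangle$ is the subgroup $\Lambda$ of a Grothendieck pair, then $H$ can be chosen so that $H_1(H;\F_2)$ is a finitely generated $\F_2[x]$-module. The structure theorem for such modules then shows that $H$ has finite rank (Proposition \ref{finiterank}).
\end{enumerate}

Besides basic algebra and the Nielsen--Schreier theorem, we use only the following classical facts (see also \cite{LS77}).
\begin{itemize}
\item (M. Hall \cite{Ha49,Bu69}) A finitely generated subgroup of $F$ is a free factor of a subgroup of finite index in $F$.
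\item (Kurosh) If $H$ is a free factor of $U$ and $H\le L\le U$, then $H$ is a free factor of $L$.
\item (Sanov \cite{Sa47}) Every free group of finite rank embeds in $\PGL_2(\Q)$.
\end{itemize}

Several ingredients come from earlier work. The ideal, the Frobenius congruence and the comparison of degrees in Section \ref{algebra} are those of \cite[Section 3]{BS05}. Observation (1) replaces the central part of that argument, an analysis of the local rings at quasi-fixed points. Section \ref{BS} follows \cite[Section 2]{BS05}. Proposition \ref{finiteindex} is a finite version of the use made of $\widehat{M_\alpha}$ in \cite{JL24}, and the reduction to a free factor is taken from that paper. Wise \cite[Lemma 1]{Wi97} doubled an endomorphism along an invariant subgroup for a different purpose, and separating a subgroup by realizing it as an equalizer is a device familiar from Long and Niblo \cite{LN91}. Observation (3) is in the spirit of the detection of fibring by Alexander modules (see, for example, \cite{HK22}).

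\section{Commutative algebra preliminaries}\label{algebra}

For a polynomial map $\Phi=(f_1,\dots,f_d)$ in $d$ variables, $\Phi^n$ denotes its $n$th iterate.

\begin{pro}\label{periodic}
Let $f_1,\dots,f_d,D\in\Z[y_1,\dots,y_d]$ and $\Phi=(f_1,\dots,f_d)$. Suppose that $D\circ\Phi^d\ne0$. Then there are a finite field $k$, a point $a\in k^d$ and $m\ge1$ such that $\Phi^m(a)=a$ and $D(a)\ne0$.
\end{pro}

\begin{proof}
Choose a prime $p$ which exceeds the degrees of $f_1,\dots,f_d$ and $D\circ\Phi^d$, and such that $D\circ\Phi^d$ is non-zero modulo $p$. Put
$$S=\F_p[y_1,\dots,y_d],\qquad z_i=y_i^p-f_i,\qquad R=S/(z_1,\dots,z_d).$$
Consider multi-indices $e,c$ with $0\le e_i<p$ and $c_i\ge0$. The polynomial $y^ez^c$ is $y^{e+pc}$ plus terms of smaller degree, and every monomial is $y^{e+pc}$ for exactly one pair $(e,c)$. Hence the $y^ez^c$ form a basis of $S$, and those with $c\neq0$ span the ideal $(z_1,\dots,z_d)$. So the monomials $y^e$ form a basis of $R$. In particular $\dim R=p^d$, and $D\circ\Phi^d$, having degree less than $p$, is non-zero in $R$.

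For every $g\in S$ we have $g^p=g(y_1^p,\dots,y_d^p)=g\circ\Phi$ in $R$. By induction,
\begin{equation}\label{frobenius}
g^{p^n}=g\circ\Phi^n\quad\text{in $R$, for all $n\ge0$.}
\end{equation}
Thus $D^{\dim R}=D\circ\Phi^d\ne0$ in $R$, and therefore $D$ is not nilpotent in $R$.

Take a prime ideal $\mathfrak p$ of $R$ which does not contain $D$. Then $k=R/\mathfrak p$ is a finite field, say of order $p^m$. Let $a\in k^d$ be the image of $(y_1,\dots,y_d)$. We have $D(a)\ne0$, and (\ref{frobenius}) gives $\Phi^m(a)=(a_1^{p^m},\dots,a_d^{p^m})=a$.
\end{proof}

\section{The theorem of Borisov and Sapir}\label{BS}

We need the theorem in the following form. The endomorphism is not required to be injective.

\begin{pro}\label{quotient}
Let $\beta$ be an endomorphism of a free group $E$ of finite rank, and let $v\in E$ satisfy $\beta^n(v)\ne1$ for all $n\ge0$. Then there are a homomorphism $\rho$ from $E$ to a finite group and $m\ge1$ such that $\rho\circ\beta^m=\rho$ and $\rho(v)\ne1$.
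\end{pro}

\begin{proof}
Fix a basis $x_1,\dots,x_r$ of $E$ and put $d=4r$. Let $k$ be a field and let $a=(A_1,\dots,A_r)\in\Mat_2(k)^r=k^d$. For $u\in E$, define the matrix $X_u(a)$ by replacing, in the reduced word for $u$, each $x_i$ with $A_i$ and each $x_i^{-1}$ with the adjugate $\adj(A_i)$. Its entries are polynomials in the coordinates of $a$, with integer coefficients which do not depend on $k$. The same is then true of the map
$$\Phi(a)=\big(X_{\beta(x_1)}(a),\dots,X_{\beta(x_r)}(a)\big).$$

For $a\in\GL_2(k)^r$, let $\rho_a:E\to\PGL_2(k)$ send $x_i$ to the class of $A_i$. Since $\adj(A_i)=\det(A_i)A_i^{-1}$, the matrix $X_u(a)$ is invertible and represents $\rho_a(u)$. Hence
\begin{equation}\label{equivariance}
\Phi(a)\in\GL_2(k)^r\qquad\text{and}\qquad\rho_{\Phi(a)}=\rho_a\circ\beta .
\end{equation}

Choose $b\in\GL_2(\Q)^r$ with $\rho_b$ injective, and put $c=\Phi^d(b)\in\GL_2(\Q)^r$. By (\ref{equivariance}), $\rho_c(v)=\rho_b(\beta^d(v))\ne1$, so $X_v(c)$ is not scalar. Therefore one of the linear forms $Y\mapsto Y_{12}$, $Y\mapsto Y_{21}$, $Y\mapsto Y_{11}-Y_{22}$ is non-zero at $X_v(c)$. Call it $\ell$ and set
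$$D(a)=\ell(X_v(a))\,\det(A_1\cdots A_r).$$
Then $D(\Phi^d(b))\ne0$, so Proposition \ref{periodic} provides a point $a$ over a finite field $k$ with $\Phi^m(a)=a$ and $D(a)\ne0$. The second condition shows that $a\in\GL_2(k)^r$ and $\rho_a(v)\ne1$. The first, together with (\ref{equivariance}), gives $\rho_a\circ\beta^m=\rho_a$.
\end{proof}

\section{Ascending HNN extensions of free groups}\label{HNN}

Let $\pi:M_\alpha\to\Z$ be the homomorphism with $\pi(t)=1$ and $\pi(F)=0$. We record three simple facts, in which $H$ is any invariant subgroup of $F$.
\begin{enumerate}
\item[(a)] The relations $ht=t\alpha(h)$ and $t^{-1}h=\alpha(h)t^{-1}$ bring every word in $t^{\pm1}$ and $H$ to the form $t^iht^{-j}$ with $h\in H$ and $i,j\ge0$. Such an element is trivial in $M_\alpha$ only if $i=j$ and $h=1$. Hence the subgroup $\langle t,H\rangle$ has the presentation $\langle H,t\mid t^{-1}ht=\alpha(h),\ h\in H\rangle$.
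\item[(b)] If $\theta$ is a homomorphism from $M_\alpha$ to a finite group, then $\theta(t)$ conjugates $\theta(H)$ into itself, and so normalizes it.
\item[(c)] For $U\le F$ of finite index, let $V(U)$ be the intersection of the finitely many subgroups of $F$ of index at most $|F:U|$. It is a normal subgroup of finite index in $F$, contained in $U$. It is invariant, because taking preimages under $\alpha$ does not increase the index.
\end{enumerate}

Each of the two theorems requires one preparatory proposition.

\begin{pro}\label{finiteindex}
Let $H$ be invariant and $w\in F\cap\overline H$. If $U$ is a subgroup of finite index in $F$ containing $H$, then $\alpha^n(w)\in U$ for all sufficiently large $n$.
\end{pro}

\begin{proof}
Put $V=V(U)$. The subgroups $\alpha^n(F)V/V$ of the finite group $F/V$ decrease, so for all large $n$ they equal a fixed subgroup $P$. The endomorphism $\sigma$ of $P$ induced by $\alpha$ is onto, hence is an automorphism. For each such $n$, the assignments $f\mapsto\alpha^n(f)V$ and $t\mapsto\sigma^{-1}$ define a homomorphism $M_\alpha\to P\rtimes\Aut(P)$. Since $w\in\overline H$, we obtain $\alpha^n(w)\in\alpha^n(H)V\le U$.
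\end{proof}

If $\Lambda\hookrightarrow\Gamma$ is a Grothendieck pair, then $\Lambda$ is dense in the profinite topology of $\Gamma$, and every homomorphism from $\Lambda$ to a finite group has exactly one extension to $\Gamma$.

\begin{pro}\label{finiterank}
Let $A$ be a finite subset of $F$ and $\Lambda=\langle t,A\rangle$. If $\Lambda\hookrightarrow M_\alpha$ is a Grothendieck pair, then the invariant subgroup $H=\langle\alpha^i(A):i\ge0\rangle$ is finitely generated.
\end{pro}

\begin{proof}
Let $W=H/[H,H]H^2$. Since $H$ is free, its rank is $\dim_{\F_2}W$. Make $W$ into an $\F_2[x]$-module by letting $x$ act as $\alpha$. This module is generated by the image of $A$, so it is the direct sum of a finite module and a free module.

Suppose that $H$ has infinite rank. Then the free summand is non-zero, and $W$ maps onto $B=\F_2[x]/(x^n-1)$, where we take $n$ greater than the rank of $F$. We obtain an epimorphism $\psi:H\to B$ with $\psi(\alpha(h))=x\psi(h)$. Form the finite group $G=B\rtimes\langle c\rangle$, where $c$ has order $n$ and $c^{-1}bc=xb$ for $b\in B$. By (a), $\psi$ extends to $\Lambda=\langle t,H\rangle$ by $t\mapsto c$. Hence it extends further to $\tau:M_\alpha\to G$.

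The composition of $\tau$ with $G\to\langle c\rangle$ agrees with $\gamma\mapsto c^{\pi(\gamma)}$ on $\Lambda$, and therefore on $M_\alpha$. Thus $B=\tau(H)\le\tau(F)\le B$. So $F$ maps onto $B\cong\F_2^n$, contrary to the choice of $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{separation}]
If $\alpha^n(w)\in H$, then $w\in t^nHt^{-n}$, and $w\in\overline H$ by (b). For the converse, suppose that $w\in F\cap\overline H$ but no $\alpha^n(w)$ lies in $H$.

By Hall's theorem, $H$ is a free factor of a subgroup $U$ of finite index in $F$. The subgroup $L=HV(U)\le U$ is invariant and has finite index, and $L=H*T$ for some $T$ by Kurosh's theorem. By Proposition \ref{finiteindex}, $u=\alpha^s(w)$ lies in $L$ for some $s$.

Take a second copy $L'$ of $L$, with isomorphism $g\mapsto g'$, and form the double
$$E=L*_{H=H'}L'=H*T*T'.$$
This is a free group of finite rank. Comparing reduced words, we see that an element $g\in L$ satisfies $g=g'$ only if $g\in H$. Since $H$ is invariant, the rules
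$$\beta(g)=\alpha(g),\qquad\beta(g')=\alpha(g)'\qquad(g\in L)$$
agree on $H=H'$, and so define an endomorphism $\beta$ of $E$. For $v=u^{-1}u'$ we have
$$\beta^n(v)=\alpha^n(u)^{-1}\alpha^n(u)'\ne1\qquad\text{for all }n\ge0.$$

Let $\rho:E\to G$ and $m$ be given by Proposition \ref{quotient}, and put
$$K=\{g\in L:\ \rho(g)=\rho(g')\}.$$
This is the preimage of the diagonal under a homomorphism from $L$ to the finite group $G\times G$. Hence $K$ is a subgroup of finite index in $F$, and it contains $H$. For every $i\ge0$ we have $\rho(\beta^{im}(v))=\rho(v)\ne1$, which says that $\alpha^{s+im}(w)\notin K$. This contradicts Proposition \ref{finiteindex}.
\end{proof}

\begin{cor}\label{closed}
The group $M_\alpha$ is residually finite. If $H$ is a finitely generated invariant subgroup of $F$, then $\langle t,H\rangle$ is closed in the profinite topology of $M_\alpha$.
\end{cor}

\begin{proof}
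By (a), any $\gamma\in M_\alpha$ can be written as $t^iwt^{-j}$ with $w\in F$. Suppose that $\gamma\ne1$. If $i\ne j$, then $\gamma$ survives in a finite cyclic quotient. If $i=j$, then $\gamma$ is conjugate to $w\ne1$. As $\alpha$ is injective, $w$ survives in a finite quotient by Theorem \ref{separation} for the trivial subgroup. This proves the first assertion.

Now suppose that $\gamma$ lies in the closure of $\langle t,H\rangle$. Then so does $w$. Let $\theta:M_\alpha\to G$ be a homomorphism to a finite group. Using the homomorphism $(\theta,\pi\bmod|G|)$ and (a), we find $h\in H$ and $e,l\ge0$ with
$$\theta(w)=\theta(t^eht^{-l})\qquad\text{and}\qquad e\equiv l\pmod{|G|}.$$
Hence $\theta(w)=\theta(t^eht^{-e})\in\theta(H)$ by (b). So $w\in\overline H$, and Theorem \ref{separation} gives $w\in t^nHt^{-n}$ for some $n$. Therefore $\gamma\in\langle t,H\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
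By Corollary \ref{closed}, $M_\alpha$ is residually finite. Let $\Lambda\hookrightarrow M_\alpha$ be a Grothendieck pair. Since $\Lambda$ is dense, $\pi(\Lambda)=\Z$, so $\Lambda$ contains an element $t^{j+1}ft^{-j}$ with $f\in F$. After conjugating $\Lambda$ we have $tf\in\Lambda$. The group $M_\alpha$ is also the ascending HNN extension of $F$ with stable letter $tf$ and endomorphism $g\mapsto f^{-1}\alpha(g)f$. We may therefore assume that $t\in\Lambda$.

By (a), each of the finitely many generators of $\Lambda$ can be moved into $F$ by multiplying it on both sides by powers of $t$. Thus $\Lambda=\langle t,A\rangle$ for a finite set $A\subseteq F$. By Proposition \ref{finiterank}, $\Lambda=\langle t,H\rangle$ with $H$ finitely generated and invariant. By Corollary \ref{closed}, $\Lambda$ is closed. Being dense, it equals $M_\alpha$.
\end{proof}

\section{An additional question}

The finite generation of $\Lambda$ served only to make the module $W$ in Proposition \ref{finiterank} finitely generated. Our argument does not decide whether this hypothesis is needed.

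\begin{Question}
Can an infinitely generated subgroup $\Lambda$ of $M_\alpha$ induce an isomorphism $\widehat\Lambda\to\widehat{M_\alpha}$?
\end{Question}

\end{document}
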